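\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{On the diameter of graphs without cycles of length $\ell$ modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bollob\'as says that a graph of large enough degree has cycles of all even lengths modulo $k$, and the degree needed grows with $k$. We show that among $3$-connected graphs this growth is caused only by graphs of bounded diameter. For every $k$, every $3$-connected graph with minimum degree at least $3600$ and sufficiently large diameter has cycles of all even lengths modulo $k$, and of all lengths modulo $k$ if it is not bipartite. Nothing is assumed about girth, expansion or maximum degree. The connectivity condition is best possible.
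\end{abstract}

\section{Introduction}

Suppose that the residue class $\ell \bmod k$ contains an even number. Confirming a conjecture of Burr and Erd\H{o}s~\cite{erdos}, Bollob\'as~\cite{bollobas} proved that an $n$-vertex graph with no cycle of length $\ell\bmod k$ has at most $c_{\ell,k}\,n$ edges, for some constant $c_{\ell,k}$. The best constant has been found in some cases. Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{gyori} showed that $c_{0,4}=\frac{19}{12}$, by way of a structural analysis which starts from the fact that the graphs concerned are planar. Results for odd $k$ were obtained by Bai, Grzesik, Li and Prorok~\cite{bai}. Sudakov and Verstra\"ete~\cite{sudakov} tied the order of magnitude of $c_{\ell,k}$ to the Tur\'an number of $C_\ell$ (see also~\cite{liu}).

The corresponding problem for the minimum degree is better understood. Gao, Huo, Liu and Ma~\cite{gao} proved Thomassen's conjecture that minimum degree $k+1$ forces cycles of all even lengths modulo $k$. Luo, Ma and Zhao~\cite{luo} showed for $k\ge 6$ that minimum degree $k$ suffices, apart from explicit exceptions.

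In these results the degree has to grow with $k$, and the usual examples showing this are built from cliques and complete bipartite graphs. It is natural to ask what the obstructions look like in general, and when a degree condition independent of $k$ is enough. Results of this kind are known under strong hypotheses. Thomassen~\cite{thomassen} proved that minimum degree $3$ forces all even lengths modulo $k$ if the girth is large. Alon and Krivelevich~\cite{alon} and Martinsson and Steiner~\cite{martinsson} treated expanders. Closest to the present paper is a theorem of Lyngsie and Merker~\cite{lyngsie}: for odd $k$, every sufficiently large $3$-connected cubic graph has cycles of all lengths modulo $k$. They suggested that this might extend to the even residues when $k$ is even, and to regular graphs of higher degree. They also noted that complete bipartite graphs rule out an extension to all large $3$-connected graphs.

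We show that the degrees may be unbounded if the size of the graph is measured by its diameter instead of its order.

\begin{theorem}\label{ThMain}
For every positive integer $k$ there is an integer $D=D(k)$ with the following property. Let $G$ be a $3$-connected graph with minimum degree at least $3600$ and diameter at least $D$. Then $G$ contains cycles of all even lengths modulo $k$. If $G$ is not bipartite, then it contains cycles of all lengths modulo $k$.
\end{theorem}

A connected graph with maximum degree $\Delta\ge 2$ and diameter less than $D$ has at most $\Delta^D$ vertices, so we obtain the following.

\begin{corollary}
Suppose that $k\mathbb{Z}+\ell$ contains an even number. Every $3$-connected $n$-vertex graph with minimum degree at least $3600$ and no cycle of length $\ell\bmod k$ has a vertex of degree at least $n^{1/D(k)}$.
\end{corollary}

In particular, both extensions suggested by Lyngsie and Merker hold for regular graphs of degree at least $3600$. We have not optimized this constant. Our method does not reach minimum degree $3$, so Theorem~\ref{ThMain} does not contain their theorem, and it gives no new value of $c_{\ell,k}$. Section~\ref{SeExamples} shows that $3$-connectivity cannot be weakened, however large the constant is made.

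\section{Some preliminaries}

Replacing $k$ by $2k$, we assume from now on that $k$ is even. A graph is \emph{full} if it contains cycles of all even lengths modulo $k$ and, unless it is bipartite, also of all odd lengths modulo $k$.

We write $|P|$ for the length of a path or cycle $P$, and $B(v,r)$ for the ball consisting of the vertices at distance at most $r$ from $v$ in $G$. A path \emph{from $X$ to $Y$} meets $X$ only in its first vertex and $Y$ only in its last vertex. An \emph{ear} of a subgraph $H$ is a nontrivial path which has both ends in $H$, but no edge and no internal vertex in $H$. A \emph{theta} is the union of three internally-disjoint paths with the same two ends, called its \emph{branches}. One of the three cycles of a theta is even. A graph with at least $2q$ vertices is \emph{$q$-linked} if any $q$ disjoint pairs of its vertices can be joined by $q$ disjoint paths.

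We use the following theorems of Mader~\cite{mader} and of Thomas and Wollan~\cite{thomas}.

\begin{lemma}\label{LeKnown}
(1) Every graph of average degree at least $4s$ has an $s$-connected subgraph.\\
(2) Every $10q$-connected graph is $q$-linked.
\end{lemma}

Throughout the paper $s=300$, so the minimum degree in Theorem~\ref{ThMain} is $12s$. A \emph{unit} is an $s$-connected subgraph. A \emph{chain of order $N$} consists of a path $P$ and $N$ disjoint units, each of which meets $P$ in a set of at least two consecutive vertices of $P$.

In this section we give two sufficient conditions for a graph to be full. The first is a chain of large order (Lemma~\ref{LeChain}). The second is a deep binary tree, many of whose leaves lie in a $2$-connected subgraph avoiding the rest of the tree (Lemma~\ref{LeTree}). We begin with a standard fact.

\begin{lemma}\label{LeOddEar}
Let $G$ be $2$-connected and not bipartite, and let $H$ be a connected bipartite subgraph with at least two vertices. Then $H$ has an ear $R$ such that $H\cup R$ is not bipartite.
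\end{lemma}

\begin{proof}
Let $C$ be an odd cycle. If $C$ has at least two vertices in $H$, then they divide $C$ into paths. The parity of one of these paths disagrees with the bipartition of $H$, and this path is the required ear. Otherwise there are two disjoint paths from $C$ to $H$, one of which is trivial if $C$ meets $H$. With the two arcs of $C$ between them, they form two ears with the same ends and different parities.
\end{proof}

A \emph{diamond} with ends $a,b$ consists of an edge $uu'$ and four internally-disjoint paths, joining each of $a,b$ to each of $u,u'$. It contains four paths from $a$ to $b$, which we call \emph{routes} and denote by $aub$, $au'b$, $auu'b$ and $au'ub$. The route $aub$ is \emph{basic}. A cycle \emph{carries} a family of disjoint diamonds if it meets each of them exactly in its basic route. Part (1) of the next lemma is the necklace argument of Lyngsie and Merker~\cite{lyngsie}.

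\begin{lemma}\label{LeDiamond}
(1) If a cycle $C$ of $G$ carries $3k^4$ diamonds, then $G$ has a cycle of length $(|C|+2j)\bmod k$ for every $j$.\\
(2) If $G$ is $2$-connected and an even cycle of $G$ carries $6k^4+2$ diamonds, then $G$ is full.
\end{lemma}

\begin{proof}
(1) For each diamond, let $\delta_1,\delta_2,\delta_3$ be the changes in length when the basic route is replaced by $au'b$, $auu'b$, $au'ub$, respectively. Then $\delta_2+\delta_3-\delta_1=2$. Some $3k$ diamonds have the same triple $(\delta_1,\delta_2,\delta_3)$ modulo $k$. Given $0\le j<k$, make the three replacements in $k-j$, $j$ and $j$ of these diamonds, respectively. The length changes by $2j$ modulo $k$.

(2) By (1), it suffices to find an odd cycle carrying $3k^4$ diamonds when $G$ is not bipartite. This is immediate if some diamond has two routes of different parities. Otherwise the union $H$ of the cycle and the diamonds is bipartite, and we take an ear $R$ from Lemma~\ref{LeOddEar}. At least $6k^4$ diamonds contain no end of $R$. Going around the cycle in the better direction, we join the ends of $R$ by a path of $H$ through the basic routes of at least $3k^4$ of them. (If both ends lie in one diamond, they are joined to its two ends by disjoint paths, since a diamond is $2$-connected.) Together with $R$, this path is the required cycle.
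\end{proof}

The next lemma is a crude weighted relative of a theorem of Bondy and Locke~\cite{bondy} on paths and cycles in $3$-connected graphs. A similar use of monotone subsequences appears in~\cite{lyngsie}.

\begin{lemma}\label{LePathCycle}
Let $P$ be a path from $x$ to $y$ on which at least $27n^3$ edges are marked, and let $\varTheta$ be a theta whose branches join $x$ and $y$. Then $P\cup\varTheta$ has a cycle containing at least $n$ marked edges of $P$.
\end{lemma}

\begin{proof}
We may assume that $\varTheta$ has the fewest edges outside $P$ among all such thetas in $P\cup\varTheta$. Let $Q_1,Q_2,Q_3$ be its branches. The edges of $P$ outside $\varTheta$ split into ears of $\varTheta$. None of these ears has both ends on one branch. Indeed, the part of the branch between the two ends would contain an edge outside $P$, and replacing that part by the ear would contradict the minimality. So each ear joins internal vertices of two different branches.

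If a branch or an ear contains $n$ marked edges, we are done. Otherwise more than $24n^2$ ears contain a marked edge, and we may assume that more than $8n^2$ of them join $Q_1$ and $Q_2$. Taking every second one along $P$, we get more than $4n^2$ disjoint ears. By the Erd\H{o}s--Szekeres theorem, $2n$ of them appear along $Q_2$ in the same order as along $Q_1$, or in the reverse order. Start at $x$ along $Q_1$, and traverse these ears in turn, moving from one to the next alternately along $Q_2$ and $Q_1$. After the last ear, follow $Q_1$ to $y$ and return along $Q_3$.
\end{proof}

\begin{lemma}\label{LeChain}
There is an integer $N=N(k)$ such that every $3$-connected graph with a chain of order $N$ is full.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
n_0=6k^4+2,\qquad n=42n_0,\qquad w=216n^2+1,\\
q=2n(2w+5),\qquad p=2q+2,\qquad N=27p^3(n+1)^3.
\end{gather*}
Let $G$ be $3$-connected with a chain of order $N$. In this proof the word unit refers to the $N$ units of the chain. Let $G^+$ be obtained from $G$ by making each unit a clique, and call an edge of $G^+$ \emph{marked} if its ends lie in the same unit. A path of $G^+$ is \emph{lean} if it has at most two vertices in each unit. Every path can be made lean by taking shortcuts along marked edges, which keeps its ends and adds no vertex.

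\setcounter{claim}{0}
\begin{claim}\label{ClTheta}
$G^+$ contains a theta which has at most $20$ vertices in each unit, and two of whose branches contain at least $n$ marked edges each.
\end{claim}

\begin{proof}
The chain gives a lean path of $G^+$ with $N$ marked edges. Its ends are joined by three internally-disjoint lean paths. By Lemma~\ref{LePathCycle}, there is a cycle $C$ with at least $p(n+1)$ marked edges and at most $8$ vertices in each unit. Partition $V(C)$ into consecutive arcs $A_1,\ldots,A_p$, each containing at least $n$ marked edges of $C$.

If an ear of $C$ joins two arcs which are neither equal nor cyclically consecutive, then we make it lean and add it to $C$, and we are done. So assume that there is no such ear. Assign each component of $G^+-V(C)$ to an arc in which it has a neighbor. Let the \emph{zone} $Z_i$ consist of $A_i$ and the components assigned to it. Each zone induces a connected subgraph, and every edge of $G^+$ lies within a zone or joins two cyclically consecutive zones.

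It is enough to find a cycle $C'$ with the following properties: it avoids $Z_p$, it has at least $2n$ marked edges, it meets $C$ in at least two vertices, and $C\cup C'$ has at most $20$ vertices in each unit. Indeed, $C$ then contains an ear of $C'$ which includes $A_p$, and one of the two arcs of $C'$ between the ends of this ear has $n$ marked edges.

For $1\le i<j<p$, an \emph{$(i,j)$-crossing} is a path from $Z_i$ to $Z_j$ in $G^+[Z_i\cup\cdots\cup Z_j]$. We distinguish two cases.

\medskip
\underline{Case A. There are three disjoint $(i,i+w)$-crossings for some $i$.} Make them lean. The part of $C$ running from $A_i$ through $A_{i+1}$ to $A_{i+w}$ has at least $(w-1)n=27(2n)^3$ marked edges. Contract each of $Z_i$ and $Z_{i+w}$ to a vertex and apply Lemma~\ref{LePathCycle}. Then undo the contractions, using at most one lean path in each of the two zones. The resulting cycle $C'$ contains $2n$ marked edges of $C$, and $C\cup C'$ has at most $8+6+4$ vertices in each unit.

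\medskip
\underline{Case B. Otherwise.} By Menger's theorem, for every $i$ with $1\le i<i+w<p$ there is a set of at most two vertices meeting all $(i,i+w)$-crossings.

If one vertex met all $(1,q)$-crossings and another met all $(q+2,2q+1)$-crossings, then these two vertices would separate $Z_{q+1}$ from $Z_p$. As $G^+$ is $3$-connected, we may assume by symmetry that there are two disjoint lean $(1,q)$-crossings $Q_1,Q_2$.

Divide $Z_1,\ldots,Z_q$ into $2n$ groups of $2w+5$ consecutive zones, and consider one group. Let $X$ be a set of at most two vertices in its first $w+1$ zones which meets all crossings of these zones. Let $X'$ be such a set for its last $w+1$ zones. Each of $Q_1,Q_2$ meets both sets, so each of $X,X'$ consists of one vertex of $Q_1$ and one vertex of $Q_2$. Let $J$ be the component of $G^+-X-X'$ containing the three middle zones of the group. Then $J$ lies within the group and avoids its first and last zones. Each $Q_i$ passes through $J$ and has its ends outside $J$. Hence it meets $J\cup X\cup X'$ in a single subpath.

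The central zone of the group contains a marked edge. The unit $U$ containing this edge is a clique, so it lies in $J$. Take three disjoint lean paths from $U$ to $Q_1\cup Q_2$, possibly trivial. They lie in $J\cup X\cup X'$, and two of them end on the same $Q_i$. Join the first vertices of these two paths by a marked edge, and reroute $Q_i$ through the resulting path.

This change takes place within the group, so we can make it in all $2n$ groups. We obtain two disjoint $(1,q)$-crossings with at least $2n$ marked edges in total. Join their ends by lean paths in $Z_1$ and $Z_q$ to form $C'$. Each of the two crossings meets $C$, because every component of $G^+-V(C)$ lies in one zone. A unit meets at most one of the sets $J$, so $C\cup C'$ has at most $8+4+4+4$ vertices in each unit.
\end{proof}

Let $\varTheta$ be given by Claim~\ref{ClTheta}. A unit contains at most $21$ edges of $\varTheta$, so each of the two specified branches has marked edges in at least $2n_0$ units. Select $n_0$ marked edges on each of these branches, with all $2n_0$ edges in different units.

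We now replace the marked edges of $\varTheta$ by subgraphs of $G$. Consider a unit $U$. If it contains a selected edge $ab$, choose an edge $uu'$ of $U-V(\varTheta)$ and replace $ab$ by the four pairs $au,au',ub,u'b$. We have to join at most $24$ pairs, taken from a set $Y$ of at most $22$ vertices which includes $V(\varTheta)\cap V(U)$. For each vertex of each pair choose a neighbor in $U-Y$, all these neighbors being distinct. The graph $U-Y$ is $278$-connected, and hence $24$-linked by Lemma~\ref{LeKnown}. So the pairs can be joined by internally-disjoint paths of $U$ with no internal vertex in $Y$.

Each selected edge has become a diamond. Using the basic routes, we get a subdivision of $\varTheta$ in $G$. One of its cycles is even, and this cycle includes one of the two specified branches. It therefore carries $n_0$ diamonds, and $G$ is full by Lemma~\ref{LeDiamond}.
\end{proof}

A \emph{binary tree of depth $h$} is a rooted tree with $2^h$ leaves, all at distance $h$ from the root, in which every other vertex has two children. For a set $L$ of leaves of a tree $T$, we write $T_L$ for the smallest subtree containing $L$.

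\begin{lemma}\label{LeTree}
Let $T$ be a binary tree of depth $h$, and let $L$ be a set of more than $k^4\,2^{h-\lfloor h/k\rfloor}$ leaves of $T$. Let $H$ be a $2$-connected graph with $V(H)\cap V(T_L)=L$. Then $H\cup T_L$ contains cycles of all even lengths modulo $k$. If $H$ is not bipartite, then it contains cycles of all lengths modulo $k$.
\end{lemma}

\begin{proof}
Let $C=c_1c_2\cdots c_tc_1$ be a cycle of $H$, odd if possible. There is a linear order on $V(H)$ in which $c_1<\cdots<c_t$, and every vertex outside $C$ has a smaller and a larger neighbor. To obtain it, build $H$ from $C$ by adding ears, and insert the internal vertices of each ear, in their order along the ear, directly after its smaller end. This is the $st$-numbering of Lempel, Even and Cederbaum~\cite{lempel}.

For each $x\in L$, fix a decreasing path $P_x$ from $x$ to $C$ and an increasing path $Q_x$ from $x$ to $C$. Let their last vertices be $c_{a(x)}$ and $c_{b(x)}$, respectively. There is a set $L'\subseteq L$ with $|L'|>2^{h-\lfloor h/k\rfloor}$ on which
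$$\bigl(|P_x|,\ |Q_x|,\ a(x),\ b(x)\bigr)$$
is constant modulo $k$. If $x,y\in L'$ and $x<y$, then $P_x$ and $Q_y$ are disjoint. Joining them by the two arcs of $C$ gives two paths from $x$ to $y$ in $H$, of lengths
$$|P_x|+|Q_y|+\bigl(b(y)-a(x)\bigr)\quad\mbox{and}\quad |P_x|+|Q_y|+t-\bigl(b(y)-a(x)\bigr).$$
The residues $\lambda_1,\lambda_2$ of these lengths modulo $k$ do not depend on $x$ and $y$. If $H$ is not bipartite, then $t$ is odd, so one of $\lambda_1,\lambda_2$ is even and the other is odd. If $H$ is bipartite, then the parity of $|P_x|+a(x)$ determines the side of $x$, so $L'$ lies on one side and $\lambda_1$ is even.

Let $J$ be the set of those $j\in\{1,\ldots,h\}$ for which two vertices of $L'$ have distance $2j$ in $T$. If $j\notin J$, then every vertex at height $j$ above the leaves has at most one child whose subtree meets $L'$. Hence $|L'|\le 2^{|J|}$. So $J$ misses fewer than $\lfloor h/k\rfloor$ of the numbers $1,\ldots,h$, and it contains $k$ consecutive integers. For each $j\in J$, the corresponding path of $T_L$ is internally disjoint from $H$. It therefore lies on cycles of lengths $\lambda_1+2j$ and $\lambda_2+2j$ modulo $k$, and the lemma follows.
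\end{proof}

\section{Proof of Theorem \ref{ThMain}}

Let $N$ be given by Lemma~\ref{LeChain}. Choose $h$ so large that
\begin{equation}\label{EqDepth}
2^{2-h}+k^4\,2^{-\lfloor h/k\rfloor}<\frac{1}{24(N+2)},
\end{equation}
and set $m=(12s+1)^{2h}$ and $D=14^Nm+1$. Let $G$ be a $3$-connected graph with minimum degree at least $12s$ and diameter at least $D$, and suppose that $G$ is not full. By Lemma~\ref{LeChain}, $G$ has no chain of order $N$. We will reach a contradiction by building such a chain, one unit at a time.

Let $S\subseteq V(G)$. A \emph{pocket} of $S$ is a set $K\subseteq V(G)\setminus S$ such that $G[K]$ is connected and contains a unit, and at most one vertex outside $K\cup S$ has a neighbor in $K$.

\setcounter{claim}{0}
\begin{claim}\label{ClLocal}
Every vertex $v$ lies in a set $S$ of at most $m$ vertices such that $G[S]$ is connected, and either $G[S]$ contains a unit or $S$ has seven disjoint pockets.
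\end{claim}

\begin{proof}
Suppose that this fails for $v$. We first find a binary tree rooted at $v$. For every vertex $u$, fix a set $N_u$ of $12s$ neighbors of $u$. Let $S_0=\{v\}$ and $S_{i+1}=S_i\cup\bigcup_{u\in S_i}N_u$. The graph $G[S_{2h}]$ is connected and has at most $m$ vertices, so it contains no unit. By Lemma~\ref{LeKnown}, we can order $S_{2h}$ so that every vertex has fewer than $4s$ earlier neighbors.

For each $u\in S_{2h-1}$, more than $8s$ vertices of $N_u$ come after $u$. On the other hand, each vertex comes after fewer than $4s$ of its neighbors. By Hall's theorem, we can give each $u\in S_{2h-1}$ two children in $N_u$, both later than $u$, so that no vertex has two parents. The descendants of $v$ down to generation $2h$ form a binary tree $T$ of depth $2h$.

Start with the set $S$ of the $2^{2h}-1$ vertices of $T$ which are not leaves. As long as $G-S$ has a vertex of degree less than $5s$, add this vertex to $S$. Each added vertex has more than $7s$ neighbors in $S$, so $G[S]$ stays connected. If $2^{2h-1}$ vertices were added, then at that moment $G[S]$ would have fewer than $3\cdot2^{2h-1}\le m$ vertices and more than $7s\cdot 2^{2h-1}$ edges, and so it would contain a unit. Hence the process stops earlier. The graph $G'=G-S$ then has minimum degree at least $5s$ and contains more than half of the leaves of $T$.

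An end-block of $G'$ is a block with at most one cut-vertex of $G'$. After removing its cut-vertex, if it has one, an end-block is connected and has minimum degree at least $4s$, so it gives a pocket of $S$. Thus $G'$ has at most six end-blocks. It follows that the forest of blocks and cut-vertices of $G'$ has maximum degree at most six and is covered by at most six paths.

Call a block \emph{large} if it has a vertex which is not a cut-vertex of $G'$. Removing the cut-vertices from a large block leaves a graph of minimum degree at least $5s-6$. So each large block contains a unit avoiding all cut-vertices. Every other block has at most six vertices, and no vertex lies in more than six blocks. Therefore every vertex of $G'$ lies in a large block.

Suppose that there are at least $6(N+2)$ large blocks. Then some path of the forest contains $N+2$ of them, and at least $N$ of these are entered and left at two different cut-vertices. In each such block, join the two cut-vertices to its unit by two disjoint paths, and connect these paths inside the unit. Crossing the remaining blocks in between arbitrarily, we obtain a chain of order $N$, a contradiction.

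Hence some large block $H$ contains more than $2^{2h}/(12(N+2))$ leaves of $T$, and it contains no other vertex of $T$. Let $L$ be the set of these leaves. If $H$ is bipartite, keep in $L$ only those on the side which has more of them. In both cases
$$|L|>\frac{2^{2h}}{24(N+2)}.$$

If $H$ is not bipartite or $G$ is bipartite, set $H'=H$. Otherwise $H\cup T_L$ is bipartite and $2$-connected, and we take an ear $R$ of it from Lemma~\ref{LeOddEar}. Join the two ends of $R$ to $H$ by two disjoint paths in $H\cup T_L$, and let $H'$ be the union of $H$, $R$ and these paths. In all cases $H'$ is $2$-connected, it is bipartite only if $G$ is, and its vertices in $T_L$ outside $L$ lie on at most two paths of $T$.

Consider the $2^h$ binary subtrees of depth $h$ at the bottom of $T$. A path of $T$ meets at most two of them, so our two paths meet at most four. By~\eqref{EqDepth}, one of the other subtrees contains more than $k^42^{h-\lfloor h/k\rfloor}$ vertices of $L$. Applying Lemma~\ref{LeTree} to this subtree and $H'$ shows that $G$ is full, a contradiction.
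\end{proof}

We say that a chain has \emph{room $r$} if some ball of radius $r$ is disjoint from the path and the units of the chain, and contains a neighbor of the last vertex of the path.

\begin{claim}\label{ClExtend}
Let $r\ge m$. If there is a chain of order $j$ with room $14r$, then there is a chain of order $j+1$ with room $r$.
\end{claim}

\begin{proof}
Let $P$ be the path of the chain, and let $B(v,14r)$ be the ball. This ball is not all of $G$, so there is a shortest path $\varGamma$ of length $14r$ starting at $v$. Let $c$ be its middle vertex, and let $\varGamma_1,\varGamma_2$ be the two paths forming $\varGamma-B(c,r)$. Note that $B(c,7r)\subseteq B(v,14r)$. Apply Claim~\ref{ClLocal} to $c$, obtaining a set $S\subseteq B(c,r)$.

We first choose the new unit. If $G[S]$ contains a unit, call it $U$ and set $K=\emptyset$. Otherwise $S$ has seven disjoint pockets. A path which avoids $S$ and meets a pocket has an end in that pocket. So some pocket $K$ is disjoint from $P$, $\varGamma_1$ and $\varGamma_2$, and we let $U$ be a unit in $G[K]$. Let $z$ be the neighbor of $K$ outside $K\cup S$. If there is no such vertex, all references to $z$ are to be ignored. A unit of the chain meeting $K$ would lie in $K\cup\{z\}$, as it is $2$-connected and avoids $S$, and then $P$ would meet $K$. Thus $K$ is disjoint from the whole chain. Also, a nonempty $K$ has a neighbor in $S$, since $G$ is $2$-connected. Set
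$$A=B(c,r)\cup K\quad\mbox{and}\quad H=G[B(c,7r)\cup K].$$
Then $G[A]$ is connected and contains $U$, and $H$ is disjoint from the chain.

Choose $\tau\in\{3r,6r\}$ differing by more than $r$ from the distance between $c$ and $z$. Call a ball $B(y,r)$ \emph{free} if $y\notin K$ and $y$ has distance $\tau$ from $c$. A free ball lies in $H$ and avoids $B(c,r)$ and $z$. Being connected, it also avoids $K$. So it is disjoint from $A$.

We call two disjoint free balls $F,F'$ a \emph{good pair} if $H$ has two disjoint paths from $U$ to $F\cup F'$, one ending in $F$ and the other in $F'$. Contracting the two balls and applying Menger's theorem gives the following.

\begin{quote}
($*$) Let $F,F'$ be disjoint free balls, each of which can be reached from $U$ by a path of $H$ avoiding the other. If they are not a good pair, then one vertex of $H$ meets all paths of $H$ from $U$ to $F\cup F'$.
\end{quote}

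We show that a good pair exists. Suppose not. For $i=1,2$, let $F_i$ be the free ball centered on $\varGamma_i$. The two balls are disjoint. The set $A\cup V(\varGamma_i)$ is connected, contains $U$, meets $F_i$ and avoids $F_{3-i}$. By ($*$), some vertex meets all paths of $H$ from $U$ to $F_1\cup F_2$. It lies in both of these sets, and hence in $A$.

Among the vertices $x\in A$ meeting all paths of $H$ from $U$ to $F_1$, choose one for which the component $J$ of $H-x$ containing $U-x$ is smallest. The connected set $F_1\cup V(\varGamma_1)$ avoids $x$, so it is disjoint from $J$.

Since $G$ is $3$-connected, $G-\{x,z\}$ has a path from $U-x$ to an end of $\varGamma$. Let $y$ be the first vertex of this path which is outside $K$ and has distance at least $\tau$ from $c$. The path can leave $K$ only through $S$. Hence $y$ has distance exactly $\tau$ from $c$, and the path stays in $H$ up to $y$. Thus $F_3=B(y,r)$ is a free ball contained in $J$.

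The ball $F_3$ can be reached from $U$ within $J$, and $F_1$ can be reached from $U$ within $A\cup V(\varGamma_1)$. By ($*$), some vertex $x'$ meets all paths of $H$ from $U$ to $F_1\cup F_3$. It lies in both of these sets, so $x'\in V(J)\cap A$. There is a path of $H$ from $x$ to $F_1$ which avoids $J$, and therefore avoids $x'$. So the component $J'$ of $H-x'$ containing $U-x'$ does not contain $x$. This gives $J'\subseteq J-x'$, contrary to the choice of $x$.

Now let $F,F'$ be a good pair, and let $R,R'$ be the corresponding paths, with first vertices $u,u'\in V(U)$. Extend $P$ inside the connected set $B(v,14r)$ until it first meets $F\cup R\cup U\cup R'\cup F'$. By symmetry we may assume that the vertex reached lies in $F\cup R\cup(U-u')$. If it is not in $U$, continue to $u$ within $F\cup R$. Then go to $u'$ inside $U$, and follow $R'$ up to its last vertex but one. The new path meets $U$ in at least two consecutive vertices and in no others. It avoids $F'$, and its last vertex has a neighbor in $F'$. So we have a chain of order $j+1$ with room $r$.
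\end{proof}

The graph $G$ has two vertices at distance $14^Nm+1$. One of them, taken as a trivial path, is a chain of order $0$ with room $14^Nm$. Applying Claim~\ref{ClExtend} $N$ times gives a chain of order $N$. This contradiction proves Theorem~\ref{ThMain}.

\section{Constructions}\label{SeExamples}

Fix $d\ge 3$, and let $k>2d$ be even. None of the following graphs has a cycle of length $0\bmod k$, and all of them have minimum degree at least $d$.

First, $K_{d,n}$ with $n\ge d$ is $d$-connected, and its cycles have length at most $2d$. So the diameter in Theorem~\ref{ThMain} cannot be replaced by the order.

Second, let $t\ge3$ be odd and take $t$ disjoint copies of $K_{d,d}$. In the $i$th copy choose two vertices $x_i,y_i$ on the same side, and add the edges $y_ix_{i+1}$, with subscripts modulo $t$. This graph is $2$-connected, and its diameter tends to infinity with $t$. A cycle using one of the added edges uses all of them and is odd. Every other cycle has length at most $2d$. So Theorem~\ref{ThMain} fails for $2$-connected graphs, whatever constant is put in place of $3600$.

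Third, the $d$th power of a path on $k-1$ vertices is $d$-connected and has diameter at least $(k-2)/d$. So $D(k)$ must grow at least linearly in $k$. In our proof $N$ and $h$ are polynomial in $k$, which gives $D(k)\le 2^{k^{O(1)}}$.

We do not know whether Theorem~\ref{ThMain} holds without the degree condition, or with the circumference in place of the diameter.

\end{document}
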